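# Tidal forces, periodic orbits and continuous inextendibility of null naked singularity spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madan and Bambhaniya found that a body falling radially into the null naked singularity with $-g_{tt}=(1+M/r)^{-2}$ feels only finite tidal forces. We prove that this spacetime nevertheless has no extension, even with a merely continuous metric. The result holds for all spherically symmetric metrics on $\mathbb R^2\times S^2$, static or not, whose spheres shrink to zero on the inner null boundary and whose outer end is infinitely far away. It requires no energy condition, no curvature blow-up and no symmetry of the extension. For static metrics we obtain an exact extendibility criterion. We also show that finite radial tides at a static null singularity force the capture of particles with small angular momentum $h$, which feel the universal compression $-h^2/r^4$. For the original metric we solve the orbit and radial deviation equations exactly. The periastron advance is $2\pi[(1+M/p)^{3/2}-1]$ at every eccentricity, where $p$ is the semi-latus rectum. This is always less than half of the Schwarzschild value.

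## I. Introduction

The image of M87* [1] and the orbit of the star S2 [2] allow black holes to be compared with horizonless alternatives. One of the simplest alternatives is the null naked singularity (NNS) of Joshi, Dey, Joshi and Bambhaniya [3], which casts a shadow although it has no photon sphere.

Madan and Bambhaniya [4] studied test bodies in this spacetime. Their main result is that every tidal component for radial infall tends to the finite value $-1/M^2$. They also integrated the orbit and deviation equations numerically. Later work treated tides and singularity strength for other naked singularities [5–7], and tidal tensors for non-radial motion appear in [8, 9]. Earlier, Nolan [10] proved that non-radial geodesics reaching the centre of a spherical spacetime end in a deformationally strong singularity.

Finite tides raise the question of whether the spacetime can be continued through $r=0$. The results above do not answer it. Curvature blow-up excludes $C^2$ extensions, but even a strong singularity may have a continuous extension [11].

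Sbierski [12, 13] proved that Schwarzschild spacetime has no continuous extension. His method has recently been carried over to warped-product black holes [14, 15] and to Vaidya spacetimes [16], and there are results for some cosmological models [17]. The proofs in [12–16] use unbounded stretching near a spacelike singularity, which is absent for radial infall in the NNS spacetime. For general static centres with power-law metric functions, continuous inextendibility was suspected in [18] but left unproved.

In this paper we settle the question for null singularities by comparing areas. In a continuous extension, light fronts approaching the boundary must keep a minimum area. At a null singularity their area tends to zero.

Section II defines the spacetimes and states the main theorem. Section III solves the bound orbits. Sections IV and V treat tidal forces and geodesic deviation, including non-radial motion. Section VI proves the theorem and is independent of Sections III–V. Section VII gives the conclusions. We set $G=c=1$.

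## II. Null naked singularity spacetimes

On $\mathcal M=\mathbb R^2\times S^2$, with points $(t,x,\omega)$, consider

$$ds^2=A(-dt^2+dx^2)+r^2d\Omega^2=-A\,du\,dv+r^2d\Omega^2. \tag{1}$$

Here $u=t-x$ and $v=t+x$, and $A$ and $r$ are smooth positive functions of $(t,x)$. Causal curves satisfy $|dx/dt|\le1$ and $|d\omega/dt|\le\sqrt A/r$. A causal curve on which $t$ is bounded therefore has endpoints in $\mathcal M$. Hence the level sets of $t$ are Cauchy surfaces.

We call (1) a *null naked singularity spacetime* if, for every $N$, the following hold on the set $\{|u|\le N\}\cup\{|v|\le N\}$:

- **(N1)** $r\to0$ uniformly as $x\to-\infty$.
- **(N2)** $A\ge a(x)$ for some smooth $a>0$ with $\int_0^\infty a\,dx=\infty$.

For a static metric, these conditions say that $r\to0$ at infinite tortoise distance and that outgoing radial light rays are complete. The second condition holds for any asymptotically flat end.

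The NNS metric [3] is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=\frac{r^2}{(r+M)^2},\qquad M>0. \tag{2}$$

It belongs to the class, with $A=f$ and $x=r+2M\ln(r/M)-M^2/r$. So does every horizonless, static, asymptotically flat spherical metric with $-g_{tt}\sim r^\alpha$ and $g^{rr}\sim r^\beta$ at the centre, where $\alpha+\beta\ge2$. An example is the JMN-1 interior [19] with $2/3\le M_0<1$, joined smoothly to such an exterior.

A *continuous extension* is a smooth isometric embedding of $\mathcal M$ as a proper open subset of a connected four-manifold with a continuous Lorentzian metric. Our main result is the following.

**Theorem.**

*(a) No metric (1) satisfying (N1) and (N2) has a continuous extension.*

*(b) Suppose that $A$ and $r$ depend only on $x$, that $\int_0^\infty A\,dx=\infty$, and that $A\to0$ and $r\to r_*\in[0,\infty)$ as $x\to-\infty$. Then a continuous extension exists if and only if*

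$$r_*>0\qquad\text{and}\qquad\int_{-\infty}^0A\,dx<\infty. \tag{3}$$

## III. Periodic orbits

An equatorial timelike geodesic of (2) has conserved quantities $E=f\dot t$ and $h=r^2\dot\phi\ge0$, where a dot denotes $d/d\tau$. Normalisation of the four-velocity gives

$$\dot r^2=w^2:=E^2-\frac{r^2+h^2}{(r+M)^2}. \tag{4}$$

With $s=1/r$ and $k^2=h^2-E^2M^2$, this becomes

$$h^2(1+Ms)^2\left(\frac{ds}{d\phi}\right)^2=E^2-1+2E^2Ms-k^2s^2. \tag{5}$$

The right side is only quadratic, so the orbits are elementary. The corresponding problem for light was studied by Paul [20].

A bound orbit oscillates between two positive roots $s=(1\pm e)/p$, where $p$ is the semi-latus rectum and $e$ is the eccentricity. Put $\mu=M/p$. The sum and product of the roots give

$$k^2=E^2Mp,\qquad E^2=\frac1{1+\mu(1-e^2)},\qquad h^2=E^2M(p+M). \tag{6}$$

Thus every $p>0$ and $0<e<1$ gives exactly one bound orbit, up to isometries.

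Substituting $s=(1+e\cos\chi)/p$ turns the right side of (5) into $k^2(ds/d\chi)^2$. Hence $d\phi/d\chi=(h/k)(1+Ms)$, and the orbit is

$$r=\frac p{1+e\cos\chi},\qquad \phi=\sqrt{1+\mu}\,\big[(1+\mu)\chi+\mu e\sin\chi\big]. \tag{7}$$

The periastron advance per radial period is therefore

$$\Delta\phi=2\pi\left[\left(1+\frac Mp\right)^{3/2}-1\right]. \tag{8}$$

It is positive and independent of $e$. An orbit closes exactly when $q=\Delta\phi/2\pi$ is rational. For each rational $q>0$ and each $e\in(0,1)$ there is precisely one periodic orbit, with $p=M/[(1+q)^{2/3}-1]$.

For a bound Schwarzschild orbit with the same $M$ and parameters $\mu_S=M/p_S<1/6$ and $e_S$, the standard formulas [21] are

$$\Delta\phi_S=\int_0^{2\pi}\frac{d\chi}{\sqrt{1-(6+2e_S\cos\chi)\mu_S}}-2\pi,\qquad \frac{M^2}{h^2}=\mu_S\big[1-(3+e_S^2)\mu_S\big].$$

Jensen's inequality and Taylor's theorem give

$$\frac{\Delta\phi_S}{2\pi}\ge\frac1{\sqrt{1-6\mu_S}}-1>3\mu_S+\frac{27}2\mu_S^2,\qquad \frac{\Delta\phi}{2\pi}<\frac32\mu+\frac38\mu^2.$$

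If the two orbits have the same $p$, then $\mu=\mu_S$. If they have the same $h$, as in [4], then $\mu<\mu_S$, because

$$\frac\mu{1+\mu}=\frac{E^2M^2}{h^2}<\mu_S(1-3\mu_S)<\frac{\mu_S}{1+\mu_S}.$$

In either comparison,

$$\Delta\phi<\tfrac12\,\Delta\phi_S. \tag{9}$$

As $p\to\infty$ we have $\mu/\mu_S\to1$, so the ratio of the advances tends to $1/2$. The constant in (9) is therefore optimal.

The near agreement at large distance reported in [4] thus reflects only that both angles become small. For S2, the measured precession is $1.10\pm0.19$ times the Schwarzschild value [2]. The NNS value $1/2$ lies about three quoted standard deviations below this, although we have not refitted the data.

## IV. Tidal force effects

The curvature operator of (2) is diagonal in the static orthonormal frame. The sectional curvatures of the $t$–$r$ plane, the mixed planes and the angular plane are

$$K_1=-\frac{f''}2,\qquad K_2=-\frac{f'}{2r},\qquad K_3=\frac{1-f}{r^2}.$$

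This form is unchanged by radial boosts.

Write the four-velocity as $\cosh\psi\,\hat n+\sinh\psi\,\hat e_\phi$, where $\sinh\psi=h/r$ and $\hat n$ is a unit vector in the $t$–$r$ plane. Let $\hat e_1$ be the unit vector orthogonal to $\hat n$ in that plane. Put $\hat e_2=\hat e_\theta$ and $\hat e_3=\sinh\psi\,\hat n+\cosh\psi\,\hat e_\phi$.

In this frame the tidal tensor is diagonal. Its entries are $K_1\cosh^2\psi-K_2\sinh^2\psi$, $K_2\cosh^2\psi-K_3\sinh^2\psi$ and $K_2$, with positive values meaning stretching. Explicitly,

$$\begin{aligned}
\mathcal T_1&=\frac{M(2r-M)}{(r+M)^4}+\frac{3Mh^2}{r(r+M)^4},\\
\mathcal T_2&=-\frac M{(r+M)^3}+\frac{h^2}{r(r+M)^3}-\frac{h^2}{r^4},\\
\mathcal T_3&=-\frac M{(r+M)^3}.
\end{aligned}\tag{10}$$

At $h=0$ these are the finite forces of [4]. However, by (4), every ingoing particle with $h<EM$ reaches $r=0$ in finite proper time. If $h>0$, it meets unbounded stretching and compression.

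This behaviour is not special to (2). Consider any static metric (1) with $A\to0$ and $r\to0$ as $x\to-\infty$, and with $\lambda=\int_{-\infty}^xA\,dx$ finite. Its geodesics obey $\dot\lambda^2=E^2-U$, where $U=A(1+h^2/r^2)$.

Along an equatorial geodesic $\hat e_\theta$ is parallel, and rotations give the Jacobi fields $r\cos\phi\,\hat e_\theta$ and $r\sin\phi\,\hat e_\theta$. Differentiating them twice, with primes now denoting $d/d\lambda$, we find

$$\mathcal T_2=\frac{\ddot r}r-\frac{h^2}{r^4}=(E^2-U)\frac{r''}r-\frac{r'U'}{2r}-\frac{h^2}{r^4}. \tag{11}$$

Suppose that $\mathcal T_2$ is bounded near $\lambda=0$ for radial infall at two different energies. Subtracting the two expressions shows that $|r''|\le Cr$. It then follows from (11) that $r'A'/r$ is bounded.

Since $r''$ is bounded, $r'$ has a limit at $\lambda=0$. If this limit were zero, integrating twice would give $\sup_{(0,\lambda]}r\le\frac12C\lambda^2\sup_{(0,\lambda]}r$, which is impossible for small $\lambda$. The limit is therefore positive. Consequently $A'=O(r)$, and $A\le C_1r^2$ for some constant $C_1$.

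It follows that $U\le A+C_1h^2$ and $U'=O(1/r)$. Every ingoing geodesic with $C_1h^2<E^2$ that starts close enough to the singularity reaches it in finite proper time. Along it,

$$\mathcal T_2=-\frac{h^2}{r^4}+O(r^{-2}). \tag{12}$$

Thus *finite radial tides force the capture of an open set of geodesics, on which the tides diverge with a leading term independent of the metric.* In particular, no such singularity has bounded tides for all freely falling observers.

## V. Geodesic deviation

We return to (2). For radial infall, $w=\sqrt{E^2-f}$ solves $\ddot\eta^{\hat1}=\mathcal T_1\eta^{\hat1}$, and $r$ solves the angular equation. The other solutions follow by the usual reduction of order, as in [22].

Take the data of [4]: release from rest at $r=b$, with $\eta=1$ and $\dot\eta=0$. The angular separation is then exactly $r/b$.

For the radial separation, note that $E=b/(b+M)$ and put $r/(r+M)=E\cos\alpha$ with $0\le\alpha\le\pi/2$. Then $w=E\sin\alpha$ and $d\tau=M\,d\alpha/(1-E\cos\alpha)^2$. The function

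$$\eta^{\hat1}=\cos\alpha+\sin\alpha\int_0^\alpha\left[1-\frac{(1-E)^2}{(1-E\cos\beta)^2}\right]\frac{d\beta}{\sin^2\beta} \tag{13}$$

has the required initial values, and its Wronskian with $w$ in proper time is constant. It is therefore the solution. With $z=\tan(\beta/2)$ and $n^2=1+2b/M$, its value at the singularity is

$$\begin{aligned}
\eta^{\hat1}\big|_{r=0}&=\frac{n^2-1}2\int_0^1\frac{(1+z^2)\,[2+(n^2+1)z^2]}{(1+n^2z^2)^2}\,dz\\
&=\frac{n^2-1}{4n^4}\left[\frac{3n^4+2n^2+3}{n^2+1}+\frac{3(n^4-1)}n\arctan n\right].
\end{aligned}\tag{14}$$

For $b=100M$ this is about $16.6$. The radial separation is finite, which corrects the divergence inferred from the numerical curve in [4].

Next consider an ingoing geodesic with $0\le h<EM$. Start at $r=r_0$ and $\phi=0$, with $w=w_0>0$. We compute the volume $\mathcal V$ spanned by the orthogonal Jacobi fields that vanish there and have orthonormal initial derivatives.

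The field normal to the orbital plane has component $J=r_0r\sin\phi/h$. For $h=0$ this is replaced by $J=r_0r\int_r^{r_0}dr/(r^2w)$. The other two fields are tangent to the equatorial hypersurface and span an area $\mathcal A$, so that $\mathcal V=|J|\mathcal A$.

The equatorial hypersurface has volume element $r\,dt\,dr\,d\phi$. Its hyperboloid of initial velocities has area element $dE\,dh/(r_0w_0)$. Moreover, $t=\int_r^{r_0}E\,dr/(fw)$ and $\phi=\int_r^{r_0}h\,dr/(r^2w)$. Differentiating at fixed $r$ gives

$$\mathcal A=r_0w_0\,rw\left|\frac{\partial(t,\phi)}{\partial(E,h)}\right|=r_0w_0\,rw\,\big|I_2(E^2I_0-h^2I_1)-I_0I_1\big|, \tag{15}$$

where

$$I_0=\int_r^{r_0}\frac{dr}{w^3},\qquad I_1=\int_r^{r_0}\frac{dr}{(r+M)^2w^3},\qquad I_2=\int_r^{r_0}\frac{dr}{r^2w^3}.$$

As $r\to0$, we have $w\to w_*=\sqrt{E^2-h^2/M^2}$ and $rI_2\to w_*^{-3}$, while $I_0$ and $I_1$ converge. Hence

$$\mathcal A\to\mathcal A_*=\frac{r_0w_0}{w_*^2}\int_0^{r_0}\frac{w^2+f}{w^3}\,dr\in(0,\infty). \tag{16}$$

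For $h=0$ we get $\mathcal V\to r_0\mathcal A_*/E>0$, so the singularity is weak in Tipler's sense [23]. For $h>0$ we get $\mathcal V=[\mathcal A_*+o(1)]\,r_0r|\sin\phi|/h$, with $\phi\sim h/(w_*r)$. The volume then tends to zero through infinitely many conjugate points. This is the exact form, for the metric (2), of the behaviour found by Nolan [10].

## VI. Continuous extensions

Radial tides cannot decide extendibility. If $f$ in (2) is replaced by its leading term $r^2/M^2$ and the spheres by planes, one obtains the Poincaré patch of anti-de Sitter space. That spacetime has the same limiting tides $-1/M^2$ and extends analytically through $r=0$. A proof of the Theorem must therefore use the spheres globally.

Suppose that a metric (1) satisfying (N2) has a continuous extension $\tilde g$. Condition (N1) will be used only in Section VI F. All curves below are piecewise smooth, and *radial* means that $\omega$ is constant.

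Confining deformed curves to a chart, straightening their angular motion, and using long curves to exclude infinity are adaptations of Sbierski's ideas [12, 13]. To our knowledge, the choice of boundary point in Section VI C and the area comparison in Section VI F are new.

### A. A boundary chart

We use the following result of Sbierski ([12], Lemma 2.17, and [13], Proposition 2.2). Suppose that a smooth globally hyperbolic spacetime $\mathcal M$ has a continuous extension. Then for every $\delta>0$ the extension contains an open coordinate box $\mathcal R$, with coordinates $y=(y^0,\mathbf y)$, such that:

- the components of $\tilde g$ differ from $\mathrm{diag}(-1,1,1,1)$ by less than $\delta$;
- there is a Lipschitz function $F(\mathbf y)$, defined on the spatial cube, whose graph lies in $\mathcal R\cap\partial\mathcal M$;
- the region $W=\{y\in\mathcal R:y^0<F(\mathbf y)\}$ lies in $\mathcal M$.

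Choose $\delta$ so small that $\partial_0$ is timelike and every vector $X=(X^0,\mathbf X)$ satisfies

$$\tilde g(X,X)\ge\tfrac12|\mathbf X|^2\quad\text{if }|X^0|\le\tfrac12|\mathbf X|, \tag{17}$$

$$|\mathbf X|<2|X^0|\ \text{ and }\ \sqrt{-\tilde g(X,X)}\le2|X^0|\quad\text{if }X\text{ is causal}. \tag{18}$$

The set $W$ is connected, and our hypotheses are invariant under $t\to-t$. We may therefore take $\partial_0$ to be future directed on $W$.

We call the lines of constant $\mathbf y$ in $W$ *vertical*. Both $u$ and $v$ increase strictly along them. They have no future endpoint in $\mathcal M$, so $t\to\infty$ along each one.

A strict lower bound for $t$, $u$ or $v$ at one point of a vertical line holds on a neighbourhood of that point, and hence everywhere vertically above that neighbourhood. It therefore holds at all points of $W$ near the upper endpoint of the line. In particular,

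$$t(y)\to\infty\quad\text{as }y\in W\text{ tends to any point of the graph of }F. \tag{19}$$

### B. Families of causal curves

Let $P$ be a point of the graph, and let $B_\epsilon$ be the coordinate ball of radius $\epsilon$ about $P$. Choose $\epsilon$ so that $\overline B_{6\epsilon}\subset\mathcal R$.

Consider a causal curve of $\mathcal M$ that lies in $\mathcal R$ and has both endpoints in $B_\epsilon$. The time orientation of $\partial_0$ is constant along it, so $y^0$ is monotone and changes by less than $2\epsilon$. By (18), the coordinate length of the curve is less than $2\sqrt5\,\epsilon$. The curve thus lies in $\overline B_{6\epsilon}$, and its proper length is at most $4\epsilon$.

Now take a jointly continuous family of future-directed causal curves of $\mathcal M$, with a connected parameter space and all endpoints in $B_\epsilon$. Constant curves are allowed. The members contained in $\mathcal R$ form an open set of parameters. They are exactly the members contained in the compact set $\overline B_{6\epsilon}$, so this set of parameters is also closed. We conclude:

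**(I)** *If one member of such a family lies in $\mathcal R$, then every member lies in $\mathcal R$ and has proper length at most $4\epsilon$.*

### C. Choice of the boundary point

The *angular length* of a curve is the length of its projection to the unit sphere. Suppose that every vertical line has finite angular length near its upper endpoint.

Work over a small open ball of values of $\mathbf y$, and call $F(\mathbf y)-y^0$ the depth. Let $\ell_\sigma(\mathbf y)$ be the angular length of the vertical segment between a small fixed depth $\sigma_0$ and the depth $\sigma<\sigma_0$. Each $\ell_\sigma$ is continuous, and $\ell_\sigma$ increases pointwise to a finite limit $\ell_0$ as $\sigma\to0$.

By Baire's theorem on pointwise limits of continuous functions, $\ell_0$ is continuous at some point $\mathbf y_*$. Put $P=(F(\mathbf y_*),\mathbf y_*)$.

Given $\zeta>0$, choose $\sigma$ so that $\ell_0-\ell_\sigma<\zeta$ at $\mathbf y_*$. The same inequality holds near $\mathbf y_*$. Since $\omega$ is continuous at depth $\sigma$, all points of $W$ close enough to $P$ have $\omega$ within $2\zeta$ of one fixed value. As $\zeta$ is arbitrary, $\omega$ has a limit at $P$. Therefore:

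**(II)** *There is a point $P$ of the graph at which one of the following holds:*

1. *the vertical line ending at $P$ has infinite angular length near $P$;*
2. *that length is finite, and $\omega(y)$ has a limit as $y\to P$ in $W$.*

We fix this $P$, and choose $\epsilon$ as in Section VI B.

### D. Radial curves remain in the chart

Let $\gamma(t)=(t,x(t),\omega(t))$, for $t\ge t_0$, be a final part of the vertical line ending at $P$, contained in $B_\epsilon$. Put $\omega_0=\omega(t_0)$ and

$$\Theta(t)=\int_{t_0}^t\frac{\sqrt{A\,[1-(dx/dt)^2]}}{r}\,dt. \tag{20}$$

This is the largest angular length available to a causal curve with the same $x(t)$. Since $\gamma$ is timelike, $d\Theta/dt>|d\omega/dt|$.

In case 1 of (II), choose $t_1$ with $\Theta(t_1)>\pi$. In case 2, the strict inequality allows us to choose $t_1$ so that $\Theta(t_1)$ exceeds the total angular length of $\gamma$. In both cases,

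$$d_{S^2}(\omega_0,\omega(y))<\Theta(t_1) \tag{21}$$

for all $y\in\gamma$ and for all $y\in W$ near $P$.

Let $x_1,u_1,v_1$ be the values of $x,u,v$ at $\gamma(t_1)$. By Section VI A, there are $\kappa>0$, $\sigma>0$ and an open ball $D$ about the spatial position of $P$ with the following properties. The connected set

$$V=\{y:\mathbf y\in D,\ F(\mathbf y)-\sigma<y^0<F(\mathbf y)\}$$

lies in $B_\epsilon$, and on $V$ we have (21) together with

$$u>u_1+\kappa,\qquad v>v_1+\kappa. \tag{22}$$

The set $Y=\gamma\cup V$ is connected. Define

$$Z=\{(y,\xi):\ y\in Y,\ \xi\in T_{\omega_0}S^2,\ |\xi|\le\pi,\ \exp_{\omega_0}\xi=\omega(y)\}.$$

The projection $Z\to Y$ is onto. It is a closed map, because $Z$ is closed in the product of $Y$ with a compact disc. Each fibre is a point, or a circle when $\omega(y)$ is antipodal to $\omega_0$. All fibres are connected, so $Z$ is connected.

For $(y,\xi)\in Z$, define a curve $\Gamma_{y,\xi}$ on $t_0\le t\le t(y)$ as follows.

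- Its $x$ coordinate equals $x(t)$ up to time $\min\{t_1,t(y)\}$. If $t(y)>t_1$, it then runs linearly in $t$ from $x_1$ to $x(y)$.
- Its angular position is $\exp_{\omega_0}\!\big(\min\{\Theta(t),|\xi|\}\,\xi/|\xi|\big)$, read as $\omega_0$ when $\xi=0$.

By (21), all angular motion is completed before $t_1$. By (20), the curve is causal up to $t_1$. The linear part is radial and timelike, because $u(y)>u_1$ and $v(y)>v_1$ whenever $y\in Y$ and $t(y)>t_1$.

The curve ends at $y$. For $t(y)>t_1$ this follows from (21). For $t(y)\le t_1$, the point $y$ lies on $\gamma$, so that $|\xi|\le\Theta(t(y))$.

After affine reparametrisation to $[0,1]$, these curves form a continuous family over $Z$ with endpoints in $B_\epsilon$. The member with $y=\gamma(t_0)$ is constant. By (I), all members lie in $\mathcal R$.

Finally, fix $(y,\xi)$ with $y\in V$. Radial causal curves from $(t_1,x_1,\omega(y))$ to $y$ are graphs with $|dx/dt|\le1$ and fixed end values. These graphs form a convex set. We can therefore deform the linear part of $\Gamma_{y,\xi}$ into any one of them and apply (I) again. This gives:

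**(III)** *For every $y\in V$, every future-directed radial causal curve from $(t_1,x_1,\omega(y))$ to $y$ lies in $\mathcal R$ and has proper length at most $4\epsilon$.*

### E. The advanced time is bounded

Take $a(x)$ from (N2) with $N=|u_1|+\kappa$. For $x_2>x_1$, put $\Lambda=\int_{x_1}^{x_2}a\,dx$ and consider the radial timelike curve

$$u(x)=u_1+\frac\kappa\Lambda\int_{x_1}^xa\,dx,\qquad v(x)=u(x)+2x,\qquad x_1\le x\le x_2.$$

Its proper length satisfies

$$\int_{x_1}^{x_2}\sqrt{A\,\frac{du}{dx}\frac{dv}{dx}}\,dx\ \ge\ \sqrt{\frac{2\kappa}\Lambda}\int_{x_1}^{x_2}a\,dx=\sqrt{2\kappa\Lambda}.$$

Choose $x_2$ so large that this exceeds $4\epsilon$, and let $v_2=v(x_2)$.

If some $y\in V$ had $v(y)>v_2$, then by (22) this curve, placed at the angle $\omega(y)$, could be continued radially and causally to $y$. That would contradict (III). Hence

$$v_1<v\le v_2\quad\text{on }V. \tag{23}$$

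Since $u=2t-v$, Eq. (19) now shows that $u\to\infty$ at every point of the graph over $D$, when approached within $V$.

### F. The area obstruction

We cut the light fronts $u=c$ with a fixed spacelike plane that crosses the boundary.

Choose distinct points $\mathbf y_1,\mathbf y_2$ near the centre of $D$, labelled so that $F(\mathbf y_1)\ge F(\mathbf y_2)$. Put $d=|\mathbf y_2-\mathbf y_1|$ and $\mathbf n=(\mathbf y_2-\mathbf y_1)/d$, and define

$$L(\mathbf y)=F(\mathbf y_1)-\frac d4+\frac12(\mathbf y-\mathbf y_1)\cdot\mathbf n.$$

Then $L<F$ at $\mathbf y_1$ and $L>F$ at $\mathbf y_2$. The plane $H=\{y^0=L(\mathbf y)\}$ is spacelike by (17).

Let $\mathcal D$ be a closed two-dimensional disc centred at $\mathbf y_1$ and orthogonal to $\mathbf n$, with Euclidean area $|\mathcal D|>0$. By taking first $d$ and then $\mathcal D$ small, we can arrange that:

- the cylinder $\mathcal D+[0,d]\,\mathbf n$ lies in $D$, and $L>F-\sigma$ on it;
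- $L<F$ on $\mathcal D$, and $L>F$ on $\mathcal D+d\,\mathbf n$.

Define

$$S_c=H\cap V\cap\{u=c\}.$$

The null covector $du$ cannot vanish on a spacelike hyperplane. Thus $S_c$ is a smooth spacelike surface. We estimate its area in two ways.

*Lower bound.* For each $\mathbf y\in\mathcal D$, lift the segment $\mathbf y+[0,d]\,\mathbf n$ to $H$. The lift starts in $V$ and stays in $V$ until it first meets the graph of $F$, where $u\to\infty$. The starting points form a compact subset of $V$, on which $u$ is bounded. For all large $c$, every lifted segment therefore meets $S_c$.

It follows that the map taking $y\in S_c$ to the projection of $\mathbf y$ along $\mathbf n$ covers $\mathcal D$. By (17), this map increases lengths by a factor of at most $\sqrt2$. Hence

$$\operatorname{Area}(S_c)\ge\tfrac12|\mathcal D|. \tag{24}$$

*Upper bound.* We first show that $\omega$ is injective on $S_c$. Suppose that distinct points $y,y'\in S_c$ have the same $\omega$, with $v(y)<v(y')$. They are joined by a radial light ray in $\mathcal M$.

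Precede this ray by the straight radial segment from $(t_1,x_1,\omega(y))$ to $y$. By (III), the resulting curve lies in $\mathcal R$. By (18), $y^0-L(\mathbf y)$ is strictly monotone along it. This function cannot vanish at both $y$ and $y'$, which is a contradiction.

Since $du=0$ on $S_c$, the induced metric is $r^2\omega^*(d\Omega^2)$. Injectivity of $\omega$ therefore gives

$$\operatorname{Area}(S_c)\le4\pi\sup_{S_c}r^2. \tag{25}$$

By (23), $v$ is bounded on $S_c$ independently of $c$, and $x\le(v_2-c)/2$ there. By (N1), the right side of (25) tends to zero as $c\to\infty$. This contradicts (24) and proves part (a) of the Theorem.

### G. The static criterion

Assume the hypotheses of part (b). Then (N2) holds with $a=A$. If $r_*=0$, part (a) excludes an extension.

If $\int_{-\infty}^0A\,dx=\infty$, the argument of Section VI E also applies with $x\to-x$. In any extension, both $u$ and $v$ would then be bounded on $V$, contrary to (19). Both conditions in (3) are therefore necessary.

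Conversely, suppose that (3) holds. With $\lambda=\int_{-\infty}^xA\,dx$, the metric is

$$ds^2=-A\,dv^2+2\,dv\,d\lambda+r^2d\Omega^2,\qquad\lambda>0.$$

Setting $A=0$ and $r=r_*$ for $\lambda\le0$ gives a continuous Lorentzian extension. This proves part (b). ∎

## VII. Conclusions

- Null naked singularity spacetimes, as defined by (N1) and (N2), have no continuous extension. This holds for time-dependent metrics and for any matter content. For static null ends at finite affine distance with a finite limiting radius, vanishing of that radius is exactly what prevents an extension.

- The finite tides of [4] are confined to radial infall. At a static null singularity, finite radial tides themselves imply that non-radial particles are captured and compressed as $-h^2/r^4$.

- In the NNS spacetime, radial infall produces the finite stretching (14). For $0<h<EM$, the volume of a congruence emitted from a point vanishes like $r|\sin\phi|$.

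- All bound NNS orbits are given by (7), and the periodic ones are classified by (8). Their precession is less than half of the Schwarzschild value and approaches one half at large distance.

- The Theorem does not cover timelike naked singularities, rotating metrics, or collapse models in which a regular centre precedes the singularity.
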